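\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\mld}{\operatorname{mld}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\volhat}{\widehat{\operatorname{vol}}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}

\begin{document}

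\title{A Gap Theorem for Local Volumes and Minimal Log Discrepancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a klt germ $x\in X$ of dimension $n\ge14$ with
\[
\volhat(x,X)\ge\tfrac{14}{15}\,n^{n-1}\mld_x(X)
\]
is a cyclic quotient singularity. This answers a question of Han in these dimensions: every germ other than $\frac1r(1,\ldots,1)$ satisfies the sharp inequality $\volhat(x,X)\le\frac{n^n}{n+1}\mld_x(X)$, with equality exactly for $\frac1r(1,\ldots,1,2)$, $r\ge2$. We also determine the $\lfloor n/14\rfloor+1$ largest values of $\volhat/\mld$, and give an application to Fano varieties.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\C$.

The local volume of C.~Li \cite{Li18} and the minimal log discrepancy both measure how mild a klt singularity is. The first comes from K-stability and the second from the minimal model program. Li--Liu--Xu bounded their quotient by $n^n$ in dimension $n$ and asked for the best constant \cite[Theorem~6.13 and Question~6.16]{LLX20}. After Liu settled the case of threefolds \cite{Liu25}, Han proved
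\begin{equation}\label{eq:han}
\volhat(x,X,\Delta)\le n^{n-1}\mld_x(X,\Delta),
\end{equation}
with equality exactly for the germs $\frac1r(1,\ldots,1)$ without boundary \cite[Theorem~1.1]{Han26}.

Let $\mathcal R_n$ be the set of values of $\volhat(x,X)/\mld_x(X)$ on $n$-dimensional klt germs without boundary. Han showed that $\mathcal R_n$ is discrete away from zero \cite[Theorem~1.3]{Han26}. That result gives no explicit gap below $n^{n-1}$, and it does not describe the germs that nearly attain equality in \eqref{eq:han}. He predicted that the second-largest element of $\mathcal R_n$ is $n^n/(n+1)$ for $n\ge5$ \cite[Question~5.4]{Han26}.

Our main theorem classifies the germs that come within a fixed factor of equality. The factor does not depend on the dimension. Recall that the \emph{standard} coefficients are the numbers $1-\frac1k$ with $k\in\Z_{>0}$, so that $\Delta=0$ is allowed.

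\begin{theorem}\label{thm:main}
Let $x\in(X,\Delta)$ be a klt germ of dimension $n\ge14$ with standard coefficients, and assume that
\[
\volhat(x,X,\Delta)\ge\tfrac{14}{15}\,n^{n-1}\mld_x(X,\Delta).
\]
Then $\Delta=0$ near $x$, and $x\in X$ is analytically isomorphic to $\frac1r(a_1,\ldots,a_n)$ for positive integers $r,a_1,\ldots,a_n$ such that
\[
\sum_i a_i\le\frac{15}{14}\,n,\qquad
\volhat(x,X)=\frac{n^n}{r},\qquad
\mld_x(X)=\frac1r\sum_i a_i.
\]
\end{theorem}

This confirms Han's prediction for $n\ge14$ and identifies the extremal germs.

\begin{corollary}\label{cor:second}
Let $x\in X$ be a klt germ of dimension $n\ge14$ that is not analytically isomorphic to $\frac1r(1,\ldots,1)$ for any $r\ge1$. Then
\[
\volhat(x,X)\le\frac{n^n}{n+1}\mld_x(X).
\]
Equality holds exactly for the germs $\frac1r(1,\ldots,1,2)$ with $r\ge2$.
\end{corollary}

It also determines the values that follow.

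\begin{corollary}\label{cor:spectrum}
For $n\ge14$,
\[
\mathcal R_n\cap\bigl[\tfrac{14}{15}n^{n-1},\infty\bigr)
=\Bigl\{\frac{n^n}{n+j}\Bigm| j=0,1,\ldots,\lfloor n/14\rfloor\Bigr\}.
\]
\end{corollary}

We do not settle Han's question for $n\le13$, and we do not expect $\frac{14}{15}$ to be optimal; see Question~\ref{ques:sharp}. Both restrictions come from the estimates in Section~\ref{sec:convex}.

\medskip
\noindent\emph{Applications.}
Corollary~\ref{cor:second} improves the bound of \cite[Corollary~1.4]{Han26} for Fano varieties at every point not of type $\frac1r(1,\ldots,1)$.

\begin{corollary}\label{cor:fano}
Let $X$ be a $\Q$-Fano variety of dimension $n\ge14$, and let $x\in X$ be a closed point not of type $\frac1r(1,\ldots,1)$ for any $r\ge1$. Then
\[
\mld_x(X)\ge\frac{\delta(X)^n(-K_X)^n}{(n+1)^{n-1}},
\]
and this bound is attained.
\end{corollary}

\medskip
\noindent\emph{Method and related work.}
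We start, as Han does, from an almost K-semistable Koll\'ar component. The ordinary double point gap theorem, proved in the recent preprint \cite{OAI26}, shows that it has a smooth orbifold chart along the center of a divisor computing the mld. Taylor expansion in this chart gives an Okounkov body $P$, whose barycenter is controlled as in Fujita's volume bound \cite{Fuj18}.

One part of \cite{OAI26} studies such a body for an isolated Gorenstein cone. There, an exponential estimate places the canonical point in the interior, and an adjoint lifting argument shows that the value semigroup is saturated and its cone is polyhedral. Lemmas~\ref{lem:adjoint} and~\ref{lem:facets} and Proposition~\ref{prop:convex}(1) are versions of these steps, and we claim no priority for them. We prove them here because our germs need not be cones or isolated singularities.

The main new step is Proposition~\ref{prop:convex}(2), which shows that $P$ is a simplex. It holds however small the local volume is. For the related gap theorems for Fano manifolds and toric singularities, see \cite{LM25,LMZ26,MS24}.

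\section{Preliminaries}

\subsection{Local invariants and Koll\'ar components}

Our conventions are those of \cite{KM98} and \cite[Section~2]{Han26}. For an $n$-dimensional klt germ $x\in(X,\Delta)$, the local volume $\volhat(x,X,\Delta)$ is the infimum of $A_{X,\Delta}(v)^n\vol(v)$ over the valuations centered at the closed point $x$. The number $\mld_x(X,\Delta)$ is the least log discrepancy of a prime divisor with center $x$. Both are analytic invariants. We put
\[
\varrho(x,X,\Delta):=\frac{\volhat(x,X,\Delta)}{n^{n-1}\mld_x(X,\Delta)}.
\]

A Koll\'ar component over a klt germ $x\in X$ is the exceptional prime divisor $S$ of a projective birational morphism $\pi\colon Y\to X$ that is an isomorphism away from $x$, with $(Y,S)$ plt and $-S$ ample over $X$. We write $(K_Y+S)|_S=K_S+\Delta_S$.

\begin{theorem}\label{thm:known}
The following statements hold.
\begin{enumerate}
\item \textup{(Xu--Zhuang; see \cite[Proposition~3.2]{Han26})} Every klt germ $x\in X$ has, for every $\varepsilon>0$, a Koll\'ar component $S$ with $\delta(S,\Delta_S)\ge1-\varepsilon$.
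\item \textup{(\cite[Lemma~2.8]{Han26})} If $S$ is a Koll\'ar component of dimension $d$, then the normalized volume of $\ord_S$ is $A_X(S)\bigl(-(K_S+\Delta_S)\bigr)^d$.
\item \textup{(\cite{Liu18}, \cite[Theorem~D]{BJ20}; see \cite[Lemma~2.7]{Han26})} If $p$ is a closed point of a $d$-dimensional log Fano pair $(V,B)$, then
\[
\delta(V,B)^d\bigl(-(K_V+B)\bigr)^d\le\Bigl(\frac{d+1}{d}\Bigr)^d\volhat(p,V,B).
\]
\end{enumerate}
\end{theorem}

\subsection{Finite morphisms and local bounds}

\begin{theorem}[{\cite[Theorem~1.3]{XZ21}}]\label{thm:degree}
Let $f\colon(x'\in(X',\Delta'))\to(x\in(X,\Delta))$ be a finite crepant Galois morphism of klt germs with $f^{-1}(x)=\{x'\}$. Then $\volhat(x',X',\Delta')=\deg f\cdot\volhat(x,X,\Delta)$.
\end{theorem}

Under such a morphism, the log discrepancy of a divisor is multiplied by its ramification index, which is at most $\deg f$. Hence
\begin{equation}\label{eq:cover}
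\varrho(x',X',\Delta')\ge\varrho(x,X,\Delta).
\end{equation}

\begin{theorem}[{\cite[Theorem~1.1]{OAI26}}]\label{thm:odp}
A singular klt germ of dimension $d\ge2$ without boundary has local volume at most $2(d-1)^d$.
\end{theorem}

A smooth point has local volume $d^d$, and $2(d-1)^d<\frac2e\,d^d$.

\subsection{Quotient singularities}

\begin{lemma}\label{lem:quotient}
Let $H\subset\mathrm{GL}_n(\C)$ be finite, let $X=\mathbb A^n/H$, and let $\Delta$ be the boundary for which $\mathbb A^n\to(X,\Delta)$ is crepant. If $\varrho(0,X,\Delta)>\frac12$, then $H$ is cyclic of some order $r$. It acts as $\frac1r(a_1,\ldots,a_n)$ for positive integers $a_i$ such that
\[
\mld_0(X,\Delta)=\frac1r\sum_ia_i,\qquad \varrho(0,X,\Delta)=\frac{n}{\sum_i a_i}.
\]
\end{lemma}

\begin{proof}
Let $E'$ be a divisor over $\mathbb A^n$ lying above a divisor computing the mld. Its inertia group is cyclic, say of order $r$. This group acts trivially on $\C(E')$, and by a faithful character $\chi$ on the conormal line. We have $r\mld_0(X,\Delta)=A_{\mathbb A^n}(E')\ge n$. Theorem~\ref{thm:degree} gives $\volhat(0,X,\Delta)=n^n/\#H$, so $\varrho\le r/\#H$. Therefore $H$ is the inertia group.

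Choose linear eigencoordinates $z_i$ and put $a_i:=\ord_{E'}z_i\ge1$. Then $z_i$ has character $\chi^{a_i}$, and $A_{\mathbb A^n}(E')\ge\sum a_i$. Conversely, the monomial valuation with weights $a_i/r$ is integer-valued on $\C(X)$, so $\mld_0(X,\Delta)\le\sum a_i/r$.
\end{proof}

The next lemma combines the arguments of Schlessinger \cite{Sch71} and Gerstenhaber \cite{Ger66}. The singularity need not be isolated.

\begin{lemma}\label{lem:rigid}
Let $x\in X=\Spec R$ be a normal germ and let $G$ be a prime divisor over $X$ with center $x$. Put $B:=\gr_{\ord_G}R$. Suppose that $\Spec B\cong\mathbb A^n/\mu_r$, with the vertex corresponding to the origin, for a linear action that is free outside a closed subset $\Sigma$ of codimension at least three. Then $x\in X$ is analytically isomorphic to $0\in\mathbb A^n/\mu_r$.
\end{lemma}

\begin{proof}
Put $U:=(\mathbb A^n\setminus\Sigma)/\mu_r$. As $B$ is normal, its space $T^1_B$ of first-order deformations embeds in
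\[
H^1(U,T_U)=H^1(\mathbb A^n\setminus\Sigma,T_{\mathbb A^n})^{\mu_r}=0.
\]
Choose a linear map $\phi\colon B\to R$ lifting each graded piece. Suppose that, for some $j\ge1$ and all homogeneous $f,g$,
\[
\ord_G\bigl(\phi(f)\phi(g)-\phi(fg)\bigr)\ge\deg f+\deg g+j.
\]
This holds initially for $j=1$. The terms of that order form a symmetric Hochschild $2$-cocycle of degree $j$ on $B$. Since $T^1_B=0$, it is the coboundary of a linear map of degree $j$. Correcting $\phi$ by this map replaces $j$ by $j+1$.

By Izumi's theorem, $\ord_G$ defines the $\mathfrak m_x$-adic topology. The corrections therefore converge to a ring homomorphism $B\to\widehat{\mathcal O}_{X,x}$. It induces an isomorphism on associated graded rings, and hence on completions.
\end{proof}

\section{Koll\'ar components and convex bodies}\label{sec:body}

For $z\in\R^d$ and $I\subset\{1,\ldots,d\}$, write $z_I:=\sum_{i\in I}z_i$ and $|z|:=\sum_{i=1}^d z_i$. These are \emph{signed} sums. Put $\one:=(1,\ldots,1)\in\R^d$.

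In this section, $x\in X=\Spec R$ is a klt germ of dimension $n=d+1\ge14$ with $\varrho(x,X)\ge\frac{14}{15}$, and $\omega_X$ is generated by a form $\Omega$. Fix $\varepsilon:=10^{-5}$, so that $(1-\varepsilon)\frac{14}{15}>0.9333$. Choose a Koll\'ar component $S\subset Y$ with $\delta:=\delta(S,\Delta_S)\ge d/(d+\varepsilon)$. Then $\delta^d\ge1-\varepsilon$. Put
\[
A:=A_X(S),\qquad L:=-(K_S+\Delta_S)\sim_\Q-AS|_S.
\]

\subsection{A smooth chart}

Let $E$ be a divisor computing $\mld_x(X)$. Let $p\in S$ be a closed point in its center on $Y$, and let $m$ be the Cartier index of $S$ at $p$. Take the index-one cover $(\widetilde p\in\widetilde Y)\to(p\in Y)$ of $S$, with group $\mu_m$.

The preimage $\widetilde S$ of $S$ is Cartier and $(\widetilde Y,\widetilde S)$ is plt. So $\widetilde S$ is normal, and $\widetilde S\to S$ is Galois of degree $m$; see the proof of \cite[Proposition~3.3]{Han26}. A normal Cartier divisor has zero different. Hence $\widetilde S$ is klt, and $\widetilde S\to(S,\Delta_S)$ is crepant.

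\begin{lemma}\label{lem:chart}
The germ $\widetilde p\in\widetilde Y$ is smooth. It has coordinates $y_0,\ldots,y_d$ in which $\widetilde S=(y_0=0)$ and $\mu_m$ acts as $\frac1m(1,w_1,\ldots,w_d)$, with $0\le w_i<m$. If $\tau:=w/A\in\R^d_{\ge0}$ and $t:=|\tau|$, then
\begin{equation}\label{eq:mld}
\mld_x(X)\ge\frac Am(1+t).
\end{equation}
\end{lemma}

\begin{proof}
The number $k:=m\ord_E(S)$ is a positive integer, and
\[
\mld_x(X)=A_{Y,S}(E)+A\ord_E(S)\ge kA/m.
\]
By Theorems~\ref{thm:known} and~\ref{thm:degree},
\[
0.9333\,n^d\mld_x(X)\le\delta^d\volhat(x,X)\le\delta^dAL^d
\le n^d\,\frac Am\cdot\frac{\volhat(\widetilde p,\widetilde S)}{d^d}.
\]
Thus $\volhat(\widetilde p,\widetilde S)\ge0.9333\,k\,d^d$. By Theorem~\ref{thm:odp}, $k=1$ and $\widetilde S$ is smooth at $\widetilde p$. So is $\widetilde Y$, because $\widetilde S$ is Cartier. Choose eigencoordinates with $\widetilde S=(y_0=0)$. The character of $y_0$ is faithful, since $S$ has index $m$.

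Extend $\ord_E$ to a valuation $v$ of $\C(\widetilde Y)$. Its center contains $\widetilde p$, and $v(y_0)=1/m$. Since $y_i/y_0^{w_i}\in\C(X)$, the nonnegative number $v(y_i)$ is congruent to $w_i/m$ modulo $\Z$. So $v(y_i)\ge w_i/m$. As $A_{\widetilde Y}(v)\ge\sum_{i\ge0}v(y_i)$, we obtain
\[
A_X(E)=A_{\widetilde Y}(v)+(A-1)v(y_0)\ge(A+|w|)/m.\qedhere
\]
\end{proof}

\subsection{The Okounkov body}

Write $\alpha=(\alpha_0,\alpha')\in\Z\times\Z^d$. The invariant monomials $y^\alpha$ form the lattice
\[
M:=\{\alpha\mid\alpha_0+w\cdot\alpha'\equiv0\pmod m\}.
\]
Its dual $N$ has the basis $\mathbf e:=\frac1m(1,w),\mathbf e_1,\ldots,\mathbf e_d$, where the $\mathbf e_i$ are the last $d$ unit vectors. Put $\kappa:=(A,\one)$. Near $\widetilde p$,
\begin{equation}\label{eq:form}
\Omega=(\text{unit})\cdot y^\kappa\,\frac{dy_0}{y_0}\wedge\cdots\wedge\frac{dy_d}{y_d}.
\end{equation}
Since $\Omega$ is invariant, $\kappa\in M$ and the unit is invariant.

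Order the exponents lexicographically by $(\alpha_0,|\alpha'|,\alpha_1,\ldots,\alpha_{d-1})$. For $0\ne f\in R$, let $\nu(f)$ be the least exponent in the Taylor series of $f$ at $\widetilde p$. The semigroup $\Gamma:=\nu(R\setminus0)$ generates $M$. Let $C\subset\R^n$ be the closed convex cone that it spans, and put
\[
P:=\{z\in\R^d\mid(A,z)\in C\}\subset\R^d_{\ge0}.
\]

\begin{lemma}\label{lem:body}
The set $P$ is compact, $C$ is the cone over $\{A\}\times P$, and $P$ contains a neighborhood of $0$ in $\R^d_{\ge0}$. If $b$ is the barycenter of $P$, then
\begin{equation}\label{eq:body}
|b|\le d+\varepsilon,\qquad(1-\varepsilon)\,d!\vol(P)\ge0.9333\,(1+t)\,n^d.
\end{equation}
\end{lemma}

\begin{proof}
Let $v$ be the restriction to $\C(S)$ of the order of vanishing at $\widetilde p\in\widetilde S$. Then $A_{S,\Delta_S}(v)=d$. For $k$ large and divisible, Serre vanishing identifies the degree $k$ part of $\gr_{\ord_S}R$ with $H^0(S,\frac kAL)$. So the set $\Gamma_k:=\{\alpha'\mid(k,\alpha')\in\Gamma\}$ has $h^0(S,\frac kAL)$ elements. The numbers $|\alpha'|$ for $\alpha'\in\Gamma_k$ are the jumping numbers of $v$ on this space.

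These jumping numbers are $O(k)$, which proves the first two assertions. Since $L$ is ample, its large multiples generate any prescribed jet at $p$. Applying this to the functions $1$ and $y_i^m$ proves the third.

The lattice $M\cap\{\alpha_0=0\}$ has index $m$ in $\Z^d$, because $\mu_m$ acts faithfully on $\widetilde S$. By the equidistribution theorem for graded semigroups (\cite[Section~1]{KK12}, \cite[Th\'eor\`eme~1.12]{Bou14}), the sets $\frac Ak\Gamma_k$ equidistribute in $P$, and $\#\Gamma_k\sim(k/A)^d\vol(P)/m$. Hence $d!\vol(P)=mL^d$. By \cite[Corollary~3.6]{BJ20}, also
\[
|b|=S_L(v)\le d/\delta\le d+\varepsilon,
\]
where $S_L(v)$ is the expected vanishing order of $L$ along $v$. Finally, \eqref{eq:mld} gives
\[
\tfrac{14}{15}n^d\mld_x(X)\le AL^d=\frac Am\,d!\vol(P)\le\mld_x(X)\,\frac{d!\vol(P)}{1+t}.\qedhere
\]
\end{proof}

\subsection{The facets}

Let $u\in N$ be primitive with positive entries. The monomial valuation with weights $u$ restricts to a divisorial valuation $\ord_G$ of $\C(X)$ with center $x$. Its residue field is the function field of the torus with character lattice $M\cap u^\perp$. By \eqref{eq:form}, $A_X(G)=u\cdot\kappa$.

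The order on any finite set of exponents is induced by some such $u$. Moreover, the support of a power series has only finitely many minimal elements for divisibility. So we may also arrange that each of finitely many given $f\in R\setminus0$ has a multiple of $y^{\nu(f)}$ as its $u$-initial form. We then call $u$ \emph{adapted} to these functions.

\begin{lemma}\label{lem:adjoint}
If $\alpha\in M$ and $\alpha+\kappa\in\Int C$, then $\alpha\in\Gamma$.
\end{lemma}

\begin{proof}
\noindent\textit{Step 1.}
Put $\beta:=\alpha+\kappa$. Choose finitely many $f_j\in R$ whose values $\nu(f_j)$ span a cone with $\beta$ in its interior. Only finitely many elements of $\Gamma$ precede $\alpha$. Choose $u$ adapted to the $f_j$ so that all these elements have smaller $u$-weight than $\alpha$.

There are an integer $q>0$ and monomials $g_i$ in the $f_j$ such that $u\cdot\nu(g_i)=q\,u\cdot\beta$, and such that $q\beta$ is interior to the convex hull of the $\nu(g_i)$ in this affine hyperplane. Let $Z\to X$ be a log resolution of the ideal $(g_i)_i$ on which $G$ appears, and write the pullback of this ideal as $\mathcal O_Z(-F)$. Put
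\[
D:=K_{Z/X}+G-\lfloor F/q\rfloor.
\]
Relative Kawamata--Viehweg vanishing gives $H^1(Z,D-G)=0$. So $H^0(Z,D)\to H^0(G,D|_G)$ is surjective. Also $H^0(Z,D)\subset R$, since the positive part of $D$ is exceptional.

\smallskip
\noindent\textit{Step 2.}
The coefficient of $G$ in $D$ is $-u\cdot\alpha$. Hence $y^\alpha\in\C(X)$ restricts to a nonzero rational section $\sigma$ of $D|_G$. We claim that $\sigma$ is regular. The coefficient of $G$ in $F/q$ is the integer $u\cdot\beta$, so
\[
\dv\sigma\ge\bigl(\dv(y^{-\kappa}\Omega)+G\bigr)\big|_G-\tfrac1q\bigl(F-\dv y^{q\beta}\bigr)\big|_G.
\]
By \eqref{eq:form}, the first term is the divisor of an invariant top form $\omega$ of the torus with character lattice $M\cap u^\perp$. For the second term, $F\le\dv g_i$ with equality along $G$.

Let $Q\subset G$ be a prime divisor, and let $\lambda$ be the linear function $\chi\mapsto\ord_Q(y^\chi)$ on $M\cap u^\perp$. Then
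\[
\ord_Q\sigma\ge\ord_Q\omega-\tfrac1q\min_i\lambda\bigl(\nu(g_i)-q\beta\bigr).
\]
If $\lambda=0$, then $\omega$ is a wedge of logarithmic differentials of units at $Q$, so $\ord_Q\sigma\ge0$. If $\lambda\ne0$, the minimum is negative and $\ord_Q\omega\ge-1$. The integer $\ord_Q\sigma$ is then greater than $-1$. This proves the claim.

Lift $\sigma$ to $f\in R$. The $u$-initial form of $f$ is $y^\alpha$. If $\nu(f)\neq\alpha$, then $\nu(f)$ precedes $\alpha$ and has smaller $u$-weight, which is impossible.
\end{proof}

\begin{definition}\label{def:roof}
A \emph{roof} of $P$ is a vector $a\in\Z^d$ with $|a|\ge0$ and at least one positive entry, such that the affine function
\[
\ell_a(z):=1+\tau\cdot z-\frac{1+t}{1+|a|}\,a\cdot z
\]
is nonnegative on $P$. Its \emph{height} is $1+|a|$.
\end{definition}

\begin{lemma}\label{lem:facets}
Assume that $\one\in\Int P$.
\begin{enumerate}
\item The body $P$ is cut out of $\R^d_{\ge0}$ by finitely many inequalities $v\cdot(A,z)\ge0$, where $v=r\mathbf e-\sum a_i\mathbf e_i$, $r\in\Z_{>0}$, and $a$ is a roof. Such an inequality is equivalent to $\ell_a\ge0$.
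\item There is a divisor $G$ over $X$ with center $x$ such that $\gr_{\ord_G}R=\C[C\cap M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\kappa\in\Int C$. The cone $C$ is the intersection of its supporting half-spaces at those boundary points where the supporting hyperplane is unique \cite[Theorem~18.8]{Roc70}. Let $\gamma$ be such a point, with inner normal $v$ scaled so that $v\cdot\kappa=1$. We show that $v\in N$.

Otherwise, as $\kappa\in M$, there is $\beta\in M$ with $0<v\cdot\beta<1$. The tangent cone of $C$ at $\gamma$ is $\{v\ge0\}$, so $\beta+\lambda\gamma\in\Int C$ for some $\lambda>0$. By Dirichlet's theorem, there are $\lambda_j\to\infty$ and $\gamma_j\in M$ with $\gamma_j-\lambda_j\gamma\to0$. Then $\beta+\gamma_j\in\Int C$ for large $j$, and Lemma~\ref{lem:adjoint} gives $\beta+\gamma_j-\kappa\in C$. But $v\cdot(\beta+\gamma_j-\kappa)\to v\cdot\beta-1<0$, a contradiction.

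The slice $\{v\cdot\kappa=1\}$ of the dual cone is bounded, so finitely many $v$ occur. Writing $v=r\mathbf e-\sum a_i\mathbf e_i$, we have
\[
v\cdot(A,z)=\frac{rA}m(1+\tau\cdot z)-a\cdot z,\qquad\frac{rA}m(1+t)=1+|a|.
\]
Since $0\in P$, we have $r\ge0$. If no $a_i$ is positive, the inequality holds on the whole orthant and can be dropped. Otherwise $r>0$, because $P$ contains a neighborhood of $0$ in the orthant. Then $a$ is a roof.

(2) If $\alpha\in C\cap M$, then $\alpha+\kappa\in\Int C$. So $\Gamma=C\cap M$ by Lemma~\ref{lem:adjoint}, and this semigroup is finitely generated by (1). Choose $f_j\in R$ whose values generate it, and choose $u$ adapted to them. For each $\alpha\in\Gamma$, a scalar multiple $f_\alpha$ of a monomial in the $f_j$ has $\nu(f_\alpha)=\alpha$ and $u$-initial form $y^\alpha$.

By canceling leading terms, any $f\in R$ is a finite linear combination of the $f_\alpha$ up to an error of arbitrarily high order along $S$. The error then has arbitrarily high $u$-weight. So the $u$-initial form of $f$ lies in $\C[\Gamma]$, and $\gr_{\ord_G}R=\C[\Gamma]$.
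\end{proof}

\section{An inequality for convex bodies}\label{sec:convex}

This section uses only the properties of $P$ listed in Lemma~\ref{lem:body}.

\begin{proposition}\label{prop:convex}
Let $n=d+1\ge14$, $\tau\in\R^d_{\ge0}$ and $t=|\tau|$. Let $P\subset\R^d_{\ge0}$ be a convex body that contains a neighborhood of $0$ in the orthant and satisfies \eqref{eq:body}. Then:
\begin{enumerate}
\item $\one\in\Int P$;
\item $P$ has at most one roof, and its height $h$ satisfies $n\le h<1.4\,n$.
\end{enumerate}
\end{proposition}

We will construct a random point that lies in $P$ with high probability, and then bound from below the probability that a roof cuts it off.

\subsection{Half-spaces and log-concavity}

Let $\gamma$ be a random variable with density $ye^{-y}$ on $\R_{\ge0}$, and put
\[
\psi(y):=\bigl(y-\log(1+y)\bigr)(1+y)e^{-y}.
\]
For $y\ge0$ we have $\psi'(y)=(1-y+\log(1+y))\,ye^{-y}\le1/e$. The next lemma is a variant of Gr\"unbaum's inequality \cite{Gru60}, proved by the usual comparison with an exponential distribution.

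\begin{lemma}\label{lem:logconcave}
Let $W$ be a log-concave real random variable independent of $\gamma$. Then:
\begin{enumerate}
\item $\Pr(W>\gamma)\ge\psi(y)$ whenever $0<y\le\E W$;
\item $\Pr(W>\gamma)\ge\min\bigl\{0.3,\ \frac14(\E W-\frac16)\bigr\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\theta:=y-\log(1+y)$ and $U:=\theta+\frac y{1+y}(W-y)$, so that $\E U\ge\theta>0$. The function $z\mapsto\log\Pr(\gamma\ge z)$ is concave. Its tangent at $y$ gives $\Pr(\gamma\ge W\mid W)\le\min\{1,e^{-U}\}$. Hence
\[
\Pr(W>\gamma)\ge\int_0^\infty F(z)e^{-z}\,dz,\qquad F(z):=\Pr(U>z).
\]
Put $p:=F(0)>0$ and define $\lambda>0$ by $\int_0^\infty F=p/\lambda$. Since $F$ is log-concave, $F(z)-pe^{-\lambda z}$ is nonpositive for $z\le0$. On $(0,\infty)$ it has integral zero and changes sign at most once, from positive to negative. These facts give
\[
\theta\le\E U\le\frac{1+\log p}{\lambda},\qquad\int_0^\infty F(z)e^{-z}\,dz\ge\frac p{1+\lambda}.
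\]
Thus $p\ge e^{-\theta}e^{(1+\lambda)\theta-1}\ge(1+\lambda)\theta e^{-\theta}$. This proves (1), since $\theta e^{-\theta}=\psi(y)$.

(2) It suffices to show that $g(y):=\psi(y)-\frac14(y-\frac16)\ge0$ on $[0,\frac{41}{30}]$. On this interval $\psi'$ is log-concave, and $\psi'(0.39)<\frac14<\psi'(0.4)$. So $g$ attains its minimum in $[0.39,0.4]$ or at $\frac{41}{30}$. We have $\psi(\frac{41}{30})>0.304$ and $\psi(0.4)>0.0596$. Therefore $g(\frac{41}{30})>0$ and $g(0.4)>0.0012$. Since $g'<0.12$, also $g>0$ on $[0.39,0.4]$.
\end{proof}

Fix $s\in\{1,\frac43\}$ and put $T:=d+s$. Let $\xi=(\xi_1,\ldots,\xi_d)$ have independent exponential entries of mean one, independent of $\gamma$. The random point
\[
\mathbf z:=\frac{T\xi}{\gamma+|\xi|}
\]
has density $n!\,T^{-n}\max\{T-|z|,0\}$ on the orthant. By \eqref{eq:body},
\[
\Pr(\mathbf z\in P)\ge n!\,T^{-n}(s-\varepsilon)\vol(P)\ge0.9333\,(1+t)\,s\,e^{1-s}.
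\]
Consequently,
\begin{equation}\label{eq:loss}
\Pr(\mathbf z\notin P)\le
\begin{cases}
0.0667-0.9333\,t,&s=1,\\
0.10835-0.89\,t,&s=\frac43.
\end{cases}
\end{equation}
In particular $t<0.072$, which we use from now on.

Let $\ell$ be an affine function with $\ell(0)=1$ and $\ell\ge0$ on $P$. Put $c_i:=-\ell(T\mathbf e_i)$ and $W:=\sum c_i\xi_i$. Then $W>\gamma$ is equivalent to $\ell(\mathbf z)<0$, so it implies $\mathbf z\notin P$. Also $\E W=|c|=s-T\ell(\one)$. For a roof $a$ of height $h$, the function $\ell=\ell_a$ gives
\begin{equation}\label{eq:c}
c_i=\zeta a_i-T\tau_i-1,\qquad|c|=s-\zeta,\qquad\text{where }\zeta:=\frac{T(1+t)}h.
\end{equation}

For a convex set $B\subset\R^d$, put $\Pr(B):=\Pr(\xi\in B)$ and
\[
\Phi(W,B):=\E\bigl[(W-\tfrac16)\,1_{\xi\in B}\bigr].
\]
Conditionally on $\xi\in B$, the variable $W$ is log-concave by Pr\'ekopa's theorem. So Lemma~\ref{lem:logconcave}(2) gives
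\[
\Pr(W>\gamma,\ \xi\in B)\ge\min\bigl\{0.3\Pr(B),\ \tfrac14\Phi(W,B)\bigr\}.
\]
Since $0.3\,e^{-3/2}>0.0667$ and $0.3/e>0.10835$, we obtain two bounds from \eqref{eq:loss}. If $s=1$ and $\Pr(B)\ge e^{-3/2}$, then
\begin{equation}\label{eq:A}
\Phi(W,B)\le0.2668-3.7\,t.
\end{equation}
If $s=\frac43$, the $B_j$ are one or two disjoint convex sets with $\Pr(B_j)\ge1/e$, and each $W_j$ comes from an affine function as above, then
\begin{equation}\label{eq:B}
\sum_j\Phi(W_j,B_j)\le0.4334-3.5\,t.
\end{equation}

Our main test sets are $B_I^+:=\{\xi_I>r\}$ and $B_I^-:=\{\xi_I\le r\}$, where $r=\#I\ge1$. The number $q_r:=\Pr(B_I^+)$ lies in $[1/e,1/2]$. The lower bound is Gr\"unbaum's inequality, and the upper bound holds because the median of a gamma distribution is less than its mean \cite{CR86}. Put $\eta_r:=r^re^{-r}/r!$. Then $\E\max\{\xi_I-r,0\}=r\eta_r$, so by symmetry
\begin{equation}\label{eq:Phi}
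\Phi(W,B_I^+)=q_r\bigl(|c|-\tfrac16\bigr)+\eta_rc_I,\qquad
\Phi(W,B_I^-)=(1-q_r)\bigl(|c|-\tfrac16\bigr)-\eta_rc_I.
\end{equation}
The sequence $\eta_r$ decreases and $r\eta_r$ increases. Its first values, rounded down, are as follows.
\[
\begin{array}{c|ccccccc}
r&1&2&3&4&5&6&7\\\hline
r\eta_r&0.367&0.541&0.672&0.781&0.877&0.963&1.043
\end{array}
\]

\subsection{Uniqueness of the roof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Except in Step~2, we take $s=\frac43$, so that $T=n+\frac13\le\frac{43}{42}n$.

\smallskip
\noindent\textit{Step 1. The interior point and the upper bound for heights.}
Suppose that $\one\notin\Int P$. Then some nonconstant affine function $\ell$ satisfies $\ell\ge0$ on $P$ and $\ell(\one)\le0$. Since $P$ contains a neighborhood of $0$ in the orthant, $\ell(0)>0$. After scaling, $\ell(0)=1$. Then $|c|\ge\frac43$, which contradicts \eqref{eq:B} for $B=\R^d$. This proves (1).

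For a roof of height $h$, the same test gives $\frac76-\zeta\le0.4334-3.5t$. So $\zeta\ge0.7332(1+t)$, and
\begin{equation}\label{eq:height}
h\le1.364\,T<1.4\,n.
\end{equation}

\smallskip
\noindent\textit{Step 2. No roof has height $h\le n/2$.}
Let $a$ be such a roof, and take $s=1$, so that $T=n$. Put $k:=\max\{h-1,1\}$ and $\sigma:=n/h-1\ge1$. The positive entries of $a$ add up to at least $k$. So there is a set $I$ with $1\le r=\#I\le k$ and $a_I\ge k$. By \eqref{eq:c},
\[
|c|=-\sigma-(\sigma+1)t\ge-\sigma(1+2t),\qquad
c_I\ge k\zeta-nt-k\ge k\sigma-(\sigma+1)t\ge\sigma(k-2t).
\]

If $k=1$, then $\sigma\ge6$ and $I=\{i\}$. For $B=\{\xi_i>\frac32\}$ we get
\[
\Phi(W,B)=e^{-3/2}\bigl(|c|+\tfrac32c_i-\tfrac16\bigr)
\ge e^{-3/2}\bigl(6(\tfrac12-5t)-\tfrac16\bigr)\ge0.63-6.7\,t.
\]
This contradicts \eqref{eq:A}.

If $k\ge2$, then \eqref{eq:Phi} gives
\[
\Phi(W,B_I^+)\ge\sigma\bigl(k\eta_k-q_r-2t(\eta_k+q_r)\bigr)-\tfrac1{12}.
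\]
Use $q_r\le3e^{-2}$ for $k=2$, and $q_r\le\frac12$ otherwise. Then $2(\eta_k+q_r)\le1.45$, and we have the following lower bounds.
\[
\begin{array}{c|cccc}
k&2&3&4&\ge5\\\hline
\sigma&11/3&5/2&9/5&1\\
k\eta_k-q_r&0.134&0.172&0.281&0.377\\
\Phi(W,B_I^+)&0.40-5.32\,t&0.34-3.63\,t&0.42-2.61\,t&0.29-1.45\,t
\end{array}
\]
As $t<0.072$, each entry of the last row contradicts \eqref{eq:A}.

\smallskip
\noindent\textit{Step 3. No roof has height $n/2<h<n$.}
Let $a$ be such a roof, and put $j:=n-h=\sum_i(1-a_i)$. There is a set $I$ with $1\le\#I\le j$, with $a_i\le0$ on $I$, and with $\sum_{i\in I}(1-a_i)\ge j$. Since $\zeta\ge1$, \eqref{eq:c} gives $c_I\le-j$. With $k:=\min\{j,7\}$, we also have
\[
\zeta\le\frac{43(1+t)}{3(14-k)}.
\]

If $j\ge2$, then \eqref{eq:Phi} and the values of $k\eta_k$ for $2\le k\le7$ give
\[
\Phi(W,B_I^-)\ge k\eta_k-\Bigl(1-\frac1e\Bigr)\Bigl(\frac{43(1+t)}{3(14-k)}-\frac76\Bigr)\ge0.48-1.3\,t.
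\]
This contradicts \eqref{eq:B}.

If $j=1$, then $\Pr(B_I^-)=1-1/e$, and
\[
\E[W\mid\xi\in B_I^-]\ge\frac43-\frac{43}{39}(1+t)+\frac1{e-1}\ge0.81-1.11\,t.
\]
We have $\psi(0.81)>0.1744$ and $\psi'\le1/e$. So Lemma~\ref{lem:logconcave}(1) gives
\[
\Pr(\mathbf z\notin P)\ge(1-1/e)\,\psi(0.81-1.11\,t)\ge0.11-0.26\,t,
\]
which contradicts \eqref{eq:loss}.

\smallskip
\noindent\textit{Step 4. There is at most one roof.}
Let $a\ne a'$ be roofs of heights $h\ge h'\ge n$. We mark the quantities attached to $a'$ with a prime. Then $\zeta\le\zeta'\le\frac{43}{42}(1+t)$. Put
\[
j:=h-h',\qquad k:=\max\{j,1\},\qquad\theta:=j/T.
\]
By \eqref{eq:height}, $\theta\le1.364-\frac{42}{43}<0.39$. Also $\theta\le3k/43$. Choose $I$ with $1\le r=\#I\le k$ and $a_I-a'_I\ge k$. We will test $a$ on $B_I^+$ and $a'$ on $B_I^-$.

First apply \eqref{eq:B} to $(W',B_I^+)$ alone. Since $|c'|-\frac16\ge\frac17-1.03\,t>0$ and $q_r\ge1/e$, we get $\eta_rc'_I\le0.39$.

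Next, $\zeta'-\zeta=\theta\zeta\zeta'/(1+t)$. So \eqref{eq:c} gives
\[
c_I-c'_I=\zeta a_I-\zeta'a'_I
=\zeta\Bigl(a_I-a'_I-\frac\theta{1+t}\bigl(c'_I+r+T\tau_I\bigr)\Bigr).
\]
Using $r\le k$ and $\theta T\tau_I\le kt$, we obtain
\[
\eta_r(c_I-c'_I)\ge\zeta\bigl(k\eta_k(1-\theta-t)-0.39\,\theta\bigr).
\]
For $k=1,2,3,4$ and for $k\ge5$, the last factor is at least $0.287$, $0.37$, $0.40$, $0.39$ and $0.31$, respectively. Hence \eqref{eq:Phi} gives
\begin{align*}
\Phi(W,B_I^+)+\Phi(W',B_I^-)
&=\tfrac76-q_r\zeta-(1-q_r)\zeta'+\eta_r(c_I-c'_I)\\
&\ge\tfrac76-(q_r-0.287)\zeta-(1-q_r)\zeta'\\
&\ge\tfrac76-0.713\cdot\tfrac{43}{42}(1+t)\ \ge\ 0.436-0.73\,t.
\end{align*}
This contradicts \eqref{eq:B}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\noindent\textit{Step 1.}
Assume first that $\Delta=0$ and $K_X$ is Cartier. After shrinking $X$, we are in the setting of Section~\ref{sec:body}. By Lemma~\ref{lem:body} and Proposition~\ref{prop:convex}, we have $\one\in\Int P$, and $P$ has at most one roof. As $P$ is bounded, Lemma~\ref{lem:facets}(1) shows that
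\[
P=\{z\in\R^d_{\ge0}\mid v\cdot(A,z)\ge0\},\qquad v=r\mathbf e-\sum a_i\mathbf e_i,
\]
where $r\ge1$, every $a_i\ge1$, and $1+|a|<1.4\,n$.

The map $\alpha\mapsto(v\cdot\alpha,\alpha')$ identifies $C\cap M$ with
\[
\{\beta\in\Z^n_{\ge0}\mid\beta_0+a\cdot\beta'\equiv0\pmod r\}.
\]
So $\Spec\C[C\cap M]$ is the quotient $\frac1r(1,a_1,\ldots,a_d)$. Fewer than $0.4\,n$ of these weights exceed one. In particular, the action is free outside a subset of codimension at least three. By Lemmas~\ref{lem:facets}(2) and~\ref{lem:rigid}, $x\in X$ is analytically isomorphic to this quotient.

\smallskip
\noindent\textit{Step 2.}
In general, let $x'\in X'$ be the index-one cover of $K_X+\Delta$. Since the coefficients are standard, $K_{X'}$ is Cartier and is the pullback of $K_X+\Delta$; see \cite[Section~2.3]{Kol13}. By \eqref{eq:cover} and Step~1, $x'\in X'$ is a quotient of $0\in\C^n$ by a finite group acting freely in codimension one.

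The Galois action on $X'$ lifts to the universal cover of the local smooth locus, and hence to the germ $0\in\C^n$. After linearizing, $x\in(X,\Delta)$ is analytically a pair as in Lemma~\ref{lem:quotient}. That lemma gives the type $\frac1r(a_1,\ldots,a_n)$ and the two invariants, and $\varrho\ge\frac{14}{15}$ gives $\sum a_i\le\frac{15}{14}n$. At least two of the $a_i$ equal one. So the group contains no pseudoreflections, and $\Delta=0$ near $x$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:second} and~\ref{cor:spectrum}]
By Theorem~\ref{thm:main}, an element of $\mathcal R_n$ that is at least $\frac{14}{15}n^{n-1}$ equals $n^n/\sum a_i$, with $n\le\sum a_i\le\frac{15}{14}n$. The sum is $n$ only for the weights $(1,\ldots,1)$, and it is $n+1$ only for $(1,\ldots,1,2)$, up to order. Moreover, $\frac n{n+1}\ge\frac{14}{15}$.

It remains to compute the examples. Let $0\le j\le n-1$ and $r\ge j+1$, and put $u:=\frac1r(1,\ldots,1,j+1)$. The quotient singularity of this type has local volume $n^n/r$. Its mld is the least coordinate sum of a vector of $\Z^n+\Z u$ with positive entries. In the class of $u$ modulo $\Z^n$, the least sum is $(n+j)/r$. In any other class, the first $n-1$ entries are at least $2/r$, so the sum is at least $(2n-1)/r$. Thus $\volhat/\mld=n^n/(n+j)$.
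\end{proof}

\section{Applications and questions}

\subsection{Fano varieties}

\begin{proof}[Proof of Corollary~\ref{cor:fano}]
Theorem~\ref{thm:known}(3) and Corollary~\ref{cor:second} give
\[
\Bigl(\frac n{n+1}\Bigr)^n\delta(X)^n(-K_X)^n\le\volhat(x,X)\le\frac{n^n}{n+1}\mld_x(X).
\]
For sharpness, take $X=\mathbb P^n/\mu_r$ with weights $(0,1,\ldots,1,2)$ and $r\ge2$. The action is free in codimension one and preserves the Fubini--Study metric. So $\delta(X)\ge1$ and $(-K_X)^n=(n+1)^n/r$. The image of $[1:0:\cdots:0]$ has mld $(n+1)/r$, so equality holds there.
\end{proof}

\subsection{Questions}

The ordinary double point has $\volhat/\mld=2(n-1)^{n-1}$, and so does the anticanonical cone over $\mathbb P^1\times\mathbb P^{n-2}$. For $n\ge3$, neither is a quotient singularity. So the factor $\frac{14}{15}$ in Theorem~\ref{thm:main} cannot be lowered to $2(1-\frac1n)^{n-1}$, a number that decreases to $2/e$. We expect these examples to be extremal.

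\begin{question}\label{ques:sharp}
Let $x\in X$ be a klt germ of dimension $n\ge3$ that is not a cyclic quotient singularity. Is $\volhat(x,X)\le2(n-1)^{n-1}\mld_x(X)$?
\end{question}

A positive answer, together with Lemma~\ref{lem:quotient}, would settle \cite[Question~5.4]{Han26} in the remaining dimensions.

\begin{thebibliography}{LMZ26}

\bibitem[BJ20]{BJ20} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[Bou14]{Bou14} S.~Boucksom, \emph{Corps d'Okounkov}, Ast\'erisque \textbf{361} (2014), Exp.~1059.

\bibitem[CR86]{CR86} J.~Chen and H.~Rubin, \emph{Bounds for the difference between median and mean of gamma and Poisson distributions}, Statist. Probab. Lett. \textbf{4} (1986), 281--283.

\bibitem[Fuj18]{Fuj18} K.~Fujita, \emph{Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds}, Amer. J. Math. \textbf{140} (2018), 391--414.

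\bibitem[Ger66]{Ger66} M.~Gerstenhaber, \emph{On the deformation of rings and algebras II}, Ann. of Math. \textbf{84} (1966), 1--19.

\bibitem[Gr\"u60]{Gru60} B.~Gr\"unbaum, \emph{Partitions of mass-distributions and of convex bodies by hyperplanes}, Pacific J. Math. \textbf{10} (1960), 1257--1261.

\bibitem[Han26]{Han26} J.~Han, \emph{A sharp inequality between local volumes and minimal log discrepancies}, arXiv:2608.16726.

\bibitem[KK12]{KK12} K.~Kaveh and A.~G.~Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012), 925--978.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem[Li18]{Li18} C.~Li, \emph{Minimizing normalized volumes of valuations}, Math. Z. \textbf{289} (2018), 491--513.

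\bibitem[Liu18]{Liu18} Y.~Liu, \emph{The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. \textbf{154} (2018), 1131--1158.

\bibitem[Liu25]{Liu25} Y.~Liu, \emph{Optimal bounds for local volumes of threefold singularities}, arXiv:2512.05429.

\bibitem[LLX20]{LLX20} C.~Li, Y.~Liu and C.~Xu, \emph{A guided tour to normalized volume}, in Geometric analysis, Progr. Math. \textbf{333}, Birkh\"auser, 2020, 167--219.

\bibitem[LM25]{LM25} C.~Li and M.~Miao, \emph{On the volume of K-semistable Fano manifolds}, arXiv:2506.17420.

\bibitem[LMZ26]{LMZ26} C.~Li, M.~Miao and K.~Zhang, \emph{The sharp volume gap for K\"ahler manifolds with positive Ricci curvature}, arXiv:2608.08193.

\bibitem[MS24]{MS24} J.~Moraga and H.~S\"u\ss, \emph{Bounding toric singularities with normalized volume}, Bull. Lond. Math. Soc. \textbf{56} (2024).

\bibitem[OAI26]{OAI26} OpenAI, \emph{The ordinary-double-point gap in every dimension}, preprint, September 2026, \url{https://github.com/openai/math}.

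\bibitem[Roc70]{Roc70} R.~T.~Rockafellar, \emph{Convex analysis}, Princeton Univ. Press, 1970.

\bibitem[Sch71]{Sch71} M.~Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971), 17--26.

\bibitem[XZ21]{XZ21} C.~Xu and Z.~Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. \textbf{9} (2021), 149--176.

\end{thebibliography}

\end{document}
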